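\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Polynomial-time cryptanalysis of a chaotic cryptosystem\\ based on ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known attack on the logistic-map cipher of Wang, Duan and Gu estimates the control parameter from a symbolic sequence and finishes by exhaustive search. Its cost is exponential in the length $p$ of the key. We give a chosen-ciphertext attack that uses $O(p^2/\log p)$ symbols and outputs, in polynomial time, a list containing the exact key. It is proved correct under two testable conditions on the key, and these conditions are proved to hold for Lebesgue almost every chaotic key. The attack requires the cipher to compute its orbit accurately, and it has a version for lower working precision at a higher cost.
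\end{abstract}

\section{Introduction}

Several chaotic ciphers encrypt a block as the time that an orbit needs to produce it. The scheme of \cite{alv99} was broken in \cite{alv00}, repaired in \cite{li01}, and modified again by Wang, Duan and Gu \cite{wang}, who implement it with the logistic map. Arroyo et al.\ \cite{arroyo} showed that chosen ciphertexts expose the symbolic sequence of the secret orbit, and they applied the Gray code method of \cite{alv03,wu} to that sequence. This approximates the control parameter. The remaining digits are found by exhaustive search, and the initial condition is recovered once the parameter is known exactly. Later work extended the method to other maps and ciphers \cite{amigo,selfsync} and proved the underlying order properties \cite{gray}. To our knowledge, the exhaustive search has not been removed. We show below that estimation followed by search has exponential cost, so a designer could answer it by lengthening the key.

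This paper removes the search. The real keys near the secret one that generate the same $N$ symbols fill an exponentially thin strip along an analytic curve. Gray codes locate the end of the strip, which approaches the key only slowly as $N$ grows. We use instead the fact that a key has finitely many digits, and look for a grid point inside the strip. For $p$-bit key components and any $1\le d\le p$, this takes $O(pd)$ symbols and time $2^{4p/(d+3)}p^{O(1)}$.

The tool for finding grid points near a curve is not ours. It goes back to the determinant method of Bombieri and Pila \cite{bp} and to Coppersmith's use of lattices \cite{copp}, and was developed in \cite{elkies,stehle,bh}. Lemma~\ref{lem:lattice} below is a version of it. Such algorithms often end by eliminating a variable between two auxiliary polynomials that are assumed to be coprime. Our contribution is the reduction of key recovery to this problem, a final step that needs only one polynomial and a condition on the slope of the curve, and a proof that the condition holds almost everywhere.

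Section~\ref{sec:desc} recalls the cipher and Section~\ref{sec:attack} presents the attack. Section~\ref{sec:extent} examines which keys and implementations are affected, and Section~\ref{sec:concl} concludes.

\section{Description of the cryptosystem}\label{sec:desc}

The key is a pair $(x_0,r)$, which we allow to range over $(0,1)\times(3,4)$. It defines an orbit and a symbolic sequence by
\[
x_{n+1}=f(x_n)=r\,x_n(1-x_n),\qquad
g_n=\begin{cases}0,&x_n<1/2,\\ 1,&x_n\ge 1/2.\end{cases}
\]
We follow the conventions of \cite{arroyo}. The sender keeps a pointer into $(g_n)$ and searches forward for the next $b$-bit plaintext block, shortening the block if the search takes too long. The cipher block $(b_i,n_i)$ records the length used and the number of symbols skipped, and the pointer moves past the match. The receiver skips $n_i$ symbols and outputs the next $b_i$.

A key has finitely many secret digits. We therefore take the key space to be a grid
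\[
\mathcal K=\{(x_0,r):\ x_0\in\xi+q^{-1}\mathbb Z,\ \ r\in\eta+q^{-1}\mathbb Z\},
\]
where the integer $q\le 2^p$ and the offsets $\xi,\eta\in[0,1)$ are public. Ordinary binary and decimal keys have $\xi=\eta=0$. Arithmetic is exact until Section~\ref{sec:precision}. We call $r$ \emph{chaotic} if $f$ has no attracting periodic orbit. Chaotic parameters have positive Lebesgue measure \cite{jakobson}.

\section{Chosen-ciphertext attack}\label{sec:attack}

Define
\begin{equation}\label{eq:W}
W_N=W_N(x_0)=-\frac{\partial_r f^N(x_0)}{(f^N)'(x_0)}
=-\frac1r\sum_{n=1}^{N}\frac{x_n}{(f^n)'(x_0)} .
\end{equation}
This is the slope $dx_0/dr$ of the curve along which $x_N$ stays constant. For an integer $A\ge3$, we call a key \emph{$(A,N)$-generic} if
\begin{itemize}
\item[(G1)] $|(f^k)'(x_n)|\ge N^{-A}2^{k/A}$ whenever $n,k\ge0$ and $n+k\le N$;
\item[(G2)] $|\beta W_N-\alpha|\ge 2^{-N/(4A)}$ for all integers $\alpha,\beta$ with $1\le\beta\le 2^{N/A^2}$.
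\end{itemize}
The first condition says that the orbit is sensitive to perturbations. The second says that the slope is not abnormally close to a fraction. For a given key both can be tested in polynomial time, up to a factor of 2, the second by continued fractions.

\begin{theorem}\label{thm:attack}
Let $A\ge3$, let $p$ be sufficiently large in terms of $A$, and let $1\le d\le p$ and $N=100A^2pd$. There is a deterministic algorithm which, given the symbols $g_0,\dots,g_{N-1}$ of an $(A,N)$-generic key in $\mathcal K$, outputs a list containing that key in
\[
2^{4p/(d+3)}\,p^{O(A)}
\]
bit operations. In particular, for $d=\lceil p/\log_2p\rceil$ it uses $O(A^2p^2/\log p)$ symbols and time $p^{O(A)}$.
\end{theorem}

The attack has three stages:
\begin{enumerate}
\item reconstruct from the symbols a curve that passes very close to the key;
\item compute an integer polynomial that vanishes exactly at the key;
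\item intersect the two, which gives $r$ and then $x_0$.
\end{enumerate}
Throughout this section the key is $(A,N)$-generic, implied constants are absolute, and
\[
\delta=N^{-A},\qquad \rho=N^{-4A},\qquad \varepsilon=2^{-N/(2A)}.
\]
Since $A\ge3$, we have $\sqrt\varepsilon\le 2^{-75pd}$. Since $p$ is large, factors of the form $N^{O(A)}$ are at most $2^p$.

\subsection{Reconstruction of the key curve}

The symbols are obtained as in \cite{arroyo}. One query suffices, because the ciphertext $(b,0),(b,0),\dots$ decrypts to $g_0g_1g_2\cdots$.

Knowing them, we can iterate backwards with a complex parameter $s$ from a complex end point $y$. Put $y_N=y$ and, for $n=N-1,\dots,0$,
\begin{equation}\label{eq:back}
v_n=(-1)^{g_n}\sqrt{1-4y_{n+1}/s},\qquad y_n=\frac{1-v_n}{2},
\end{equation}
with the principal square root. Write $H(s,y)=y_0$.

\begin{lemma}\label{lem:curve}
Assume (G1), with $N$ larger than an absolute constant. On the set $|s-r|\le\rho$, $|y-x_N|\le\rho$, all the radicands in \eqref{eq:back} have positive real part, $H$ is holomorphic, and
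\[
|H|\le2,\qquad |\partial_yH|\le 2N^A2^{-N/A}.
\]
Moreover $H(r,x_N)=x_0$ and $\partial_sH(r,x_N)=W_N$.
\end{lemma}

\begin{proof}
Put $u_n=1-2x_n$ and $e_n=y_n-x_n$. Then $f'(x_n)=ru_n$, so $|u_n|\ge\delta/4$ for $n<N$ by (G1). We prove $|e_n|\le N\rho/\delta$ by downward induction, the case $n=N$ being clear.

Suppose the bound holds for all indices above $n$. Since $u_n^2=1-4x_{n+1}/r$,
\[
v_n^2/u_n^2=1+O(N\rho/\delta^3)=1+O(N^{-2}).
\]
So the radicand has positive real part, and the choice of sign gives $v_n=u_n(1+O(N^{-2}))$. Hence both $sv_n$ and $m_n=s(u_n+v_n)/2$ equal $f'(x_n)(1+O(N^{-2}))$. The same holds for all larger indices. By (G1), any product of consecutive factors $m_j$ with $j\ge n$ has modulus at least $\delta/2$.

Subtracting $sx_j(1-x_j)=x_{j+1}s/r$ from $sy_j(1-y_j)=y_{j+1}$ gives
\[
m_je_j=e_{j+1}-x_{j+1}(s-r)/r .
\]
Iterating this from $j=n$ to $j=N-1$ yields $|e_n|\le(2/\delta)(\rho+N\rho/3)\le N\rho/\delta$, which completes the induction.

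Holomorphy and $|H|\le 2$ follow. Also $\partial_yH=\prod_{n<N}(sv_n)^{-1}$ has modulus at most $2/|(f^N)'(x_0)|$, and (G1) applies. At $(r,x_N)$ the recursion retraces the orbit, and implicit differentiation gives the slope \eqref{eq:W}.
\end{proof}

In the coordinates $X=x-\xi$, $R=s-\eta$, the key is a point $(X^*,R^*)$ of $q^{-1}\mathbb Z^2$. Set
\[
\kappa=\lceil 4p/(d+3)\rceil+12,\qquad \tau=2^{-\kappa},\qquad \sigma=\rho/4 .
\]
The algorithm tries every pair $R_0\in\sigma\tau\mathbb Z\cap[2,4]$, $y\in\rho\mathbb Z\cap[0,1]$. There are $2^{4p/(d+3)}p^{O(A)}$ pairs, and at least one satisfies
\[
|R_0-R^*|\le\sigma\tau,\qquad |y-x_N|\le\rho .
\]
We analyze such a pair and show that it is processed in polynomial time. Any other pair is abandoned if it exceeds that time.

By Lemma~\ref{lem:curve}, the function $G(t)=H(\eta+R_0+\sigma t,y)-\xi$ is holomorphic and bounded by 3 for $|t|\le2$, and it is real for real $t$. The key corresponds to $t^*=(R^*-R_0)/\sigma$, and $|t^*|\le\tau$.

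\begin{lemma}\label{lem:approx}
One can compute in polynomial time a polynomial $\gamma\in\mathbb Q[t]$ of degree at most $N+5$ such that $|\gamma|\le4$ on $|t|\le1$ and
\[
|\gamma(t^*)-X^*|\le\varepsilon,\qquad |\gamma'(t^*)/\sigma-W_N|\le\varepsilon .
\]
\end{lemma}

\begin{proof}
The $k$-th Taylor coefficient of $G$ is at most $3\cdot2^{-k}$ in modulus. Interpolation at the $(N+6)$-th roots of unity therefore has error at most $12\cdot2^{-N-6}$ on the unit disc. Each step of \eqref{eq:back} amplifies errors by $O(1/\delta)$. So $O(AN\log N)$ bits of precision suffice to compute a real rational approximation $\gamma$ of the interpolant with $|\gamma-G|\le2^{-N}$ on that disc. By Cauchy's estimate, $|\gamma'(t^*)-G'(t^*)|\le2^{1-N}$.

By Lemma~\ref{lem:curve}, $|H(s,y)-H(s,x_N)|\le2\rho N^A2^{-N/A}$ for $|s-r|\le\rho$. The $s$-derivatives at $r$ thus differ by at most $2N^A2^{-N/A}$. Both errors in the statement are consequently at most $N^{O(A)}2^{-N/A}\le\varepsilon$.
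\end{proof}

\subsection{Construction of an algebraic relation}

Given a basis of a rational lattice $\mathcal L$ of rank $D$, the LLL algorithm finds in polynomial time a nonzero vector of norm at most $2^{(D-1)/4}(\det\mathcal L)^{1/D}$ \cite{lll}.

\begin{lemma}\label{lem:lattice}
One can compute in polynomial time a nonzero $P\in\mathbb Z[X,R]$ of total degree at most $d$ with $P(X^*,R^*)=0$. On the box $|X|\le4$, $|R|\le5$, the polynomial $P$ and all its partial derivatives are bounded by $2^{48pd}$.
\end{lemma}

\begin{proof}
There are $D=(d+1)(d+2)/2\le3^d$ pairs $(i,j)$ with $i+j\le d$. For each of them expand
\[
\gamma(t)^i(R_0+\sigma t)^j=\sum_k a_{ijk}t^k .
\]
The left side is bounded by $5^d$ on the unit disc, so $|a_{ijk}|\le5^d$. Let $\mathcal L\subset\mathbb Q^{2D}$ be spanned by the $D$ rows
\[
\bigl(a_{ij0},\ \tau a_{ij1},\ \dots,\ \tau^{D-1}a_{ij,D-1},\ \ \tau^D\mathbf e_{ij}\bigr),
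\]
where the $\mathbf e_{ij}$ are the unit vectors of $\mathbb Q^D$. Column $k<D$ has norm at most $\sqrt D\,5^d\tau^k$, and the last $D$ columns have norm $\tau^D$. By Hadamard's inequality, each of the at most $4^D$ maximal minors is bounded by $(\sqrt D\,5^d)^D\tau^{D(D-1)/2}$. By the Cauchy--Binet formula, LLL returns a nonzero vector of norm at most
\[
\Lambda=2^{(D+3)/4}\sqrt D\,5^d\,\tau^{(D-1)/2}.
\]
Let $c_{ij}\in\mathbb Z$ be its coordinates in the basis above, and put $P=\sum c_{ij}X^iR^j$. Then $|c_{ij}|\le\Lambda\tau^{-D}$.

The coefficient of $t^k$ in $P(\gamma(t),R_0+\sigma t)$ is at most $\Lambda\tau^{-k}$ in modulus for $k<D$, and at most $D5^d\Lambda\tau^{-D}$ for every $k$. Hence
\[
|P(\gamma(t^*),R^*)|\le D\Lambda+2D5^d\Lambda\le3D5^d\Lambda\le2^{-pd-1}.
\]
For the last inequality, note that $\kappa(D-1)/2\ge pd+3d(d+3)$, whereas
\[
\log_2\bigl(6D^{3/2}\,25^d\,2^{(D+3)/4}\bigr)\le3.6+7.4d+d^2/8\le3d(d+3).
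\]

In particular $\Lambda\le1$. Since $d\le p$, we get $|c_{ij}|\le2^{\kappa D}\le2^{43pd}$. On the box, every partial derivative of $P$ is then at most $D\,d!\,5^d\,2^{43pd}\le2^{48pd}$. Lemma~\ref{lem:approx} now gives
\[
|P(X^*,R^*)|\le2^{-pd-1}+2^{48pd}\varepsilon<q^{-d}.
\]
But $q^dP(X^*,R^*)$ is an integer, so it is zero.
\end{proof}

\subsection{Recovery of the control parameter and the initial condition}

For each of the at most $D$ nonzero partial derivatives $Q$ of $P$, including $P$ itself, the algorithm does the following.
\begin{itemize}
\item Step 1) Form $\Phi(t)=Q(\gamma(t),R_0+\sigma t)$. If $\Phi$ is not constant, approximate all its complex roots to within $1/(4q)$. This takes polynomial time \cite{pan}.
\item Step 2) For each approximate root $t$, round $R_0+\sigma\operatorname{Re}t$ to the nearest multiple $R$ of $1/q$.
\item Step 3) Round $\gamma((R-R_0)/\sigma)$ to the nearest multiple $X$ of $1/q$, and add $(X+\xi,R+\eta)$ to the list.
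\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:attack}]
The running time is the number of pairs $(R_0,y)$ multiplied by a polynomial in $p$. It remains to show that the key is listed.

Since $P\ne0$ vanishes at $(X^*,R^*)$, some partial derivative $Q$ vanishes there and has nonzero gradient there. The numbers
\[
\beta=q^dQ_X(X^*,R^*),\qquad \alpha=-q^dQ_R(X^*,R^*)
\]
are integers, not both zero, and $|\beta|\le2^{49pd}\le2^{N/A^2}$. By (G2), or trivially if $\beta=0$,
\[
|Q_X(X^*,R^*)W_N+Q_R(X^*,R^*)|\ge2^{-pd}\sqrt\varepsilon .
\]
By (G1) we have $2+|W_N|\le2^p$. Lemmas~\ref{lem:approx} and~\ref{lem:lattice} therefore give $|\Phi(t^*)|\le2^{48pd}\varepsilon$ and
\[
|\Phi'(t^*)|/\sigma\ \ge\ 2^{-pd}\sqrt\varepsilon-2^{48pd}(2+|W_N|)\varepsilon\ \ge\ 2^{-pd-1}\sqrt\varepsilon .
\]
In particular $\Phi$ is not constant. The identity $\Phi'/\Phi=\sum_i(t-t_i)^{-1}$ shows that some root $t_i$ lies within $\deg\Phi\cdot|\Phi(t^*)/\Phi'(t^*)|$ of $t^*$. As $\deg\Phi\le d(N+5)\le2^p$,
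\[
\sigma|t_i-t^*|\le2^p\,2^{49pd+1}\sqrt\varepsilon<\frac1{4q}.
\]
So Step 2 returns $R^*$. Step 3 then returns $X^*$, because $\varepsilon<1/(2q)$.
\end{proof}

False candidates are discarded by running the cipher with them. We do not prove that only one candidate survives, but this hardly protects the cipher. Predict each further symbol by a majority vote of the survivors, and discard those that turn out to be wrong \cite{littlestone}. Every wrong prediction at least halves the list. In the polynomial-time case there are thus only $O(A\log p)$ wrong predictions in the entire sequence.

\section{Extent of the weakness}\label{sec:extent}

\subsection{Considerations about the key space}

Conditions (G1) and (G2) concern the key as a point of the plane and do not refer to the grid. They are typical.

\begin{theorem}\label{thm:generic}
For Lebesgue almost every chaotic $r$ there is a number $A(r)$ with the following property. For almost every $x_0$ and every integer $A\ge A(r)$, the key $(x_0,r)$ is $(A,N)$-generic for all sufficiently large $N$.
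\end{theorem}

Thus, for almost every chaotic key and all large $p$, the leading $p$ bits of both components can be listed in polynomial time from the symbols and the remaining bits. One can also average over key spaces. If the offsets are uniformly random, the expected number of grid points in a set is $q^2$ times its area. Hence, for $A$ large and then $p$ large, the expected number of chaotic keys not covered by Theorem~\ref{thm:attack} is an arbitrarily small fraction of the expected number of chaotic keys.

For a prescribed offset, such as $\xi=\eta=0$, Theorem~\ref{thm:attack} covers every key that satisfies (G1) and (G2). Theorem~\ref{thm:generic} is a statement about measure, and it does not bound the proportion of such keys in that particular grid.

The proof uses the following known facts, which hold for almost every chaotic $r$.
\begin{itemize}
\item[(F1)] The derivatives $|(f^n)'(r/4)|$ grow exponentially, and the orbit of $1/2$ accumulates at $1/2$ \cite[Theorems A and B]{am}.

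\item[(F2)] $|\partial_rf^n(1/2)|\to\infty$. Indeed, $\zeta=r(1/2-x)$ conjugates $f$ to $h(\zeta)=\zeta^2+c$, where $c=r/2-r^2/4$ and $dc/dr\ne0$. We have $\partial_ch^n(0)=(h^{n-1})'(c)\sum_{k<n}1/(h^k)'(c)$. By (F1) the series converges absolutely, and Levin \cite{levin} proved that its sum is then nonzero.

\item[(F3)] There is an open interval $I\ni1/2$ which is partitioned, up to a null set, into intervals that iterates $f^\ell$ map diffeomorphically onto $I$. The induced map $F=f^\ell$ has uniformly bounded distortion for all its iterates, its iterates expand exponentially, and the measure of $\{\ell>n\}$ decays exponentially. This is the construction of \cite[Section 4]{blvs}, applied to the last renormalization of $f$ if necessary. Such a map has an ergodic invariant probability whose density is bounded above and below, and almost every orbit of $f$ enters $I$ \cite{dmvs}.
\end{itemize}

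Fix such an $r$, and call the domains of the branches of the iterates of $F$ \emph{cells}. Almost every $x$ lies in an interval $J$ that an iterate of $f$ maps diffeomorphically onto $I$, with derivative at least 1 in modulus and with distortion bounded in terms of $r$. To find $J$, follow $x$ into $I$ and pull back a sufficiently small cell. Countably many such intervals suffice, so we fix one and write $\Pr$ for normalized Lebesgue measure on it. Let $\nu$ be normalized Lebesgue measure on $I$.

The orbit of $x\in J$ splits into \emph{excursions} of lengths $\ell_0,\ell_1,\dots$. The first goes from $J$ to $I$, and the others are steps of $F$. Put $T_n=\ell_0+\dots+\ell_{n-1}$ and $z_n=f^{T_n}(x)$. An \emph{$n$-cylinder} is an interval of points that share their first $n$ excursions. There are $K\ge1$ and $\theta<1$ such that the inverse branch $\varphi$ of any $n$ consecutive excursions satisfies
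\begin{equation}\label{eq:dist}
|\varphi'(z)|\le K|\varphi'(z')|,\qquad |\varphi'(z)|\le K\theta^n\qquad(z,z'\in I).
\end{equation}
So, conditionally on an $n$-cylinder, the event $z_n\in Z$ has probability between $\nu(Z)/K$ and $K\nu(Z)$. We take $K$ to bound the invariant density with respect to $\nu$ as well. From now on, constants depend only on $r$ unless they carry the subscript $x$.

Since $|f'|\le4$ and a whole excursion has derivative at least $1/K$ in modulus, we have:
\begin{equation}\label{eq:frag}
\text{any part of an excursion of length $\ell$ has derivative of modulus}\ \ge K^{-1}4^{-\ell}.
\end{equation}

\begin{lemma}\label{lem:expand}
There is $A_0$ such that, for almost every $x$, condition (G1) holds for all $A\ge A_0$ and all large $N$. The limit $W(x)=\lim W_N(x)$ exists, and $|W-W_N|\le2^{-N/(2A_0)}$ for large $N$.
\end{lemma}

\begin{proof}
By (F3) and \eqref{eq:dist}, there is $a>0$ such that $\exp(a(\ell_i+\dots+\ell_{i+j-1}))$ has expectation at most $C^j$ for all $i,j\ge1$. Markov's inequality and the Borel--Cantelli lemma show that, almost surely,
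\[
\ell_i+\dots+\ell_{i+j-1}\le C_1\bigl(j+\log(i+2)\bigr)+C_x\qquad(i\ge0,\ j\ge1).
\]
For large $N$, a stretch of $k$ iterates among the first $N$ therefore consists of at least $k/C_1-C\log N$ whole excursions and at most two parts of excursions of length at most $C\log N$. By \eqref{eq:dist} and \eqref{eq:frag}, its derivative has modulus at least $N^{-C'}\theta^{-k/C_1}$. This gives (G1). In particular $|(f^n)'(x)|\ge n^{-A_0}2^{n/A_0}$ for large $n$, which bounds the tail of \eqref{eq:W}.
\end{proof}

Splitting the series \eqref{eq:W} gives, for every $T$,
\begin{equation}\label{eq:cocycle}
W(x)=W_T(x)+\frac{W(f^Tx)}{(f^T)'(x)} .
\end{equation}
This is the twisted cohomological equation of linear response theory. The next lemma adapts the known principle that a bounded solution of it is incompatible with transversality; see \cite{bs}.

\begin{lemma}\label{lem:unbounded}
$W$ is not essentially bounded on $I$.
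\end{lemma}

\begin{proof}
Suppose $|W|\le B$ almost everywhere on $I$. By \eqref{eq:W} and \eqref{eq:cocycle},
\[
W(f^nx)=(f^n)'(x)W(x)+\partial_rf^n(x).
\]
Take $n\ge1$ with $f^n(1/2)\in I$, and let $x\to1/2$ through points for which the bound holds at both $x$ and $f^nx$. Since $(f^n)'(x)\to0$, we obtain $|\partial_rf^n(1/2)|\le B$. By (F1) there are infinitely many such $n$, which contradicts (F2).
\end{proof}

In contrast, the finite sums in \eqref{eq:cocycle} are usually almost affine.

\begin{lemma}\label{lem:affine}
There are a constant $B_1$ and a family of \emph{good} cylinders with these properties.
\begin{itemize}
\item[(a)] If $\varphi(I)$ is a good $n$-cylinder, there is an affine function $L$ such that $|W_{T_n}(\varphi(z))-L(\varphi(z))|\le B_1|\varphi'(z)|$ for all $z\in I$.
\item[(b)] For almost every $x$ and all large $m$, the $n$-cylinder of $x$ is good for at least $m/2$ values of $n\in\{1,\dots,m\}$.
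\end{itemize}
\end{lemma}

\begin{proof}
Fix an $n$-cylinder $\Delta=\varphi(I)$ and write $F_k=f^{\ell_k}$. On $[0,1]$, the derivatives of $f^j$ of order at most three are bounded by $C^j$. Together with \eqref{eq:frag}, this shows that on $f^{T_k}(\Delta)$ the functions $W_{\ell_k}$, $F_k'$ and $1/F_k'$, and their first two derivatives, are bounded by $M_k=e^{C_2\ell_k}$. Put
\[
S_k=\sum_{j=k}^{n-1}M_j,\qquad \Sigma_n=\sum_{k<n}\theta^{n-k}S_k^4 .
\]
Call $\Delta$ good if $\Sigma_n\le B_0$, where $B_0$ is chosen below.

Let $U_k$ be the function $W_{T_n-T_k}$ on $f^{T_k}(\Delta)$. Then $U_n=0$ and $U_k=W_{\ell_k}+(U_{k+1}\circ F_k)/F_k'$. This recursion, its first two derivatives and \eqref{eq:dist} give in turn
\[
|U_k|\le KS_k,\qquad |U_k'|\le2KS_k^2,\qquad
|U_k''-(U_{k+1}''\circ F_k)F_k'|\le4KS_k^4 .
\]
Consequently
\[
|W_{T_n}''|=|U_0''|\le4K\sum_{k<n}S_k^4\,|(f^{T_k})'|\le4K^2\Sigma_n|(f^{T_n})'|\le C\Sigma_n/|\Delta| .
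\]
On a good cylinder, $W_{T_n}$ is therefore within $CB_0|\Delta|$ of an affine function. Since $|\Delta|\le K|\varphi'(z)|$, this proves (a).

H\"older's inequality gives $S_k^4\le(n-k)^3\sum_{j=k}^{n-1}M_j^4$, whence $\Sigma_n\le C\sum_{j<n}\theta^{(n-j)/2}M_j^4$. Choose $\lambda\in(0,1]$ so small that $e^{4\lambda C_2\ell}$ is integrable. By subadditivity of $t\mapsto t^\lambda$,
\[
\frac1m\sum_{n\le m}\Sigma_n^\lambda\le\frac Cm\sum_{j<m}M_j^{4\lambda}.
\]
By the ergodic theorem, the right side converges almost surely to a constant. Taking $B_0$ large proves (b).
\end{proof}

We now show that $W$ cannot concentrate near any value. Knowing that $W(x)$ is close to $w$ will force the orbit to avoid, at many times, a set that it would normally visit.

\begin{lemma}\label{lem:spread}
There are constants $c,C,C_3>0$ and sets $\Gamma_m\subset J$ such that almost every $x\in J$ lies in $\Gamma_m$ for all large $m$, and for every real $w$,
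\[
\Pr\bigl(x\in\Gamma_m,\ |W(x)-w|\le4^{-C_3m}\bigr)\le Ce^{-cm}.
\]
\end{lemma}

\begin{proof}
\emph{Three test cells.} Put $\omega=1/(24K^2)$. Cells shrink to points, so around almost every point of a set of positive measure, that set fills all but a proportion $\omega$ of every sufficiently small cell. Hence there are $B_2$ and two cells $Z_1,Z_2$ with disjoint closures such that $|W|\le B_2$ on $Z_i\setminus Y_i$, where $Y_i\subset Z_i$ and $\nu(Y_i)\le\omega\nu(Z_i)$.

There is $c_1>0$ such that every function $\Psi(z)=L(\varphi(z))/\varphi'(z)$, with $L$ affine and $\varphi(I)$ a cylinder, satisfies
\begin{equation}\label{eq:dich}
\inf_{Z_i}|\Psi|\ge c_1\sup_I|\Psi|\qquad\text{for $i=1$ or $i=2$.}
\end{equation}
Indeed, by \eqref{eq:dist} the distance between $\varphi(Z_1)$ and $\varphi(Z_2)$ is at least a fixed fraction of $|\varphi(I)|$. The zero of $L$, if any, is at least half that distance from one of them. On that one, $|L|$ is comparable to its supremum over $\varphi(I)$. Dividing by $\varphi'$ costs only a factor $K$.

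Put $B_3=B_1+B_2+1$. By Lemma~\ref{lem:unbounded} there is a cell $Z_3$ such that $|W|>B_3/c_1+B_1+1$ on $Z_3\setminus Y_3$, where $Y_3\subset Z_3$ and $\nu(Y_3)\le\omega\nu(Z_3)$.

Let $\Gamma_m$ consist of the points with $T_m\le C_3m$, with at least $m/2$ good times $n\le m$, and with
\begin{equation}\label{eq:rare}
\#\{1\le n\le m:z_n\in Y_i\}\le2K\omega\nu(Z_i)m=\frac{m\,\nu(Z_i)}{12K}\qquad(i=1,2,3).
\end{equation}
For $C_3$ large, the ergodic theorem and Lemma~\ref{lem:affine} show that almost every $x$ lies in $\Gamma_m$ for all large $m$.

\emph{One cell is forbidden at each good time.} Let $x\in\Gamma_m$ satisfy $|W(x)-w|\le4^{-C_3m}$, and let its $n$-cylinder $\varphi(I)$ be good, with $n\le m$. We have $|\varphi'|\ge4^{-T_n}\ge4^{-C_3m}$. So \eqref{eq:cocycle} and Lemma~\ref{lem:affine}(a) give
\[
|W(z_n)-\Psi(z_n)|\le B_1+1,\qquad \Psi(z)=\frac{w-L(\varphi(z))}{\varphi'(z)} .
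\]
The function $\Psi$ depends only on $w$ and the cylinder. If $\sup|\Psi|\le B_3/c_1$, give the cylinder the label $i=3$. Otherwise give it a label $i\in\{1,2\}$ for which \eqref{eq:dich} holds, so that $|\Psi|>B_3$ on $Z_i$. In either case the last display shows that
\begin{equation}\label{eq:forbid}
z_n\in Z_i\ \Longrightarrow\ z_n\in Y_i .
\end{equation}

\emph{Counting.} For each label $i$, define on $J$
\[
V_n^i=\mathbf 1[\text{the $n$-cylinder is good with label }i]\cdot
\bigl(\mathbf 1[z_n\in Z_i]-\Pr(z_n\in Z_i\mid n\text{-cylinder})\bigr).
\]
For the point $x$ above, some label $i$ occurs at least $m/6$ times. At those times the conditional probabilities add up to at least $m\nu(Z_i)/(6K)$. By \eqref{eq:rare} and \eqref{eq:forbid}, the number of actual visits to $Z_i$ at those times is at most $m\nu(Z_i)/(12K)$. Hence
\[
\sum_{n\le m}V_n^i\le-\frac{m\,\nu(Z_i)}{12K}.
\]
Let $Z_i$ be the domain of a branch of $F^k$. Then $V_n^i$ is determined by the first $n+k$ excursions, has mean zero given the first $n$, and is bounded by 1. Along each residue class modulo $k$ it is thus a martingale difference sequence. Azuma's inequality, applied to each class and each label, bounds the probability of the last display by $Ce^{-cm}$, uniformly in $w$.
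\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Condition (G1) is Lemma~\ref{lem:expand}. For (G2), apply Lemma~\ref{lem:spread} to the at most $3me^{2cm/3}$ fractions $w=\alpha/\beta$ with $1\le\beta\le e^{cm/3}$ and $|w|\le m$. The total probability is summable in $m$. So for almost every $x$ and all large $m$, we have $|W(x)-\alpha/\beta|>4^{-C_3m}$ whenever $1\le\beta\le e^{cm/3}$. Choosing the least admissible $m$ for each $\beta$ gives
\[
|\beta W(x)-\alpha|\ge c_x\beta^{-\mu}\qquad(\alpha\in\mathbb Z,\ \beta\ge1),
\]
where $c_x>0$ and $\mu$ depends only on $r$.

Let $A\ge\max(3,4A_0,8\mu)$ and $1\le\beta\le2^{N/A^2}$. By Lemma~\ref{lem:expand}, for large $N$,
\[
|\beta W_N-\alpha|\ge c_x2^{-\mu N/A^2}-2^{N/A^2-N/(2A_0)}
\ge c_x2^{-N/(8A)}-2^{-N/A}\ge2^{-N/(4A)}. \qedhere
\]
\end{proof}

\subsection{Considerations about parameter estimation}

A sharper estimator could not have achieved the same result.

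\begin{proposition}
Suppose a key satisfies (G1), with $N$ large. Then every $s\in[r-N^{-4A},r]$ is the parameter of a real initial condition in $(0,1)$ with the same first $N$ symbols.
\end{proposition}

\begin{proof}
Run \eqref{eq:back} with this $s$ and $y=x_N$. By Lemma~\ref{lem:curve} the radicands are positive, and by induction they are less than 1. So each $y_n$ lies in $(0,1)$, on the side of $1/2$ prescribed by $g_n$.
\end{proof}

Any interval that is guaranteed, from the symbols alone, to contain the parameter of a real key therefore has length at least $N^{-4A}$. It contains at least $\lfloor qN^{-4A}\rfloor$ grid values. If that interval is searched exhaustively, either the number of symbols or the number of values to be searched is at least $q^{1/(4A+1)}-1$. By Theorem~\ref{thm:generic}, for almost every chaotic key and $q=2^p$, the strategy of \cite{arroyo} thus costs $2^{\Omega(p)}$, whereas Theorem~\ref{thm:attack} costs $p^{O(1)}$.

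\subsection{Considerations about the working precision}\label{sec:precision}

Exact arithmetic is not needed. Suppose that the device stores the key and computes each iterate with absolute error at most $2^{-3N}$. Errors grow by a factor of at most 5 per step, so they stay below $5^{N+2}2^{-3N}$. For large $N$ this is less than $N^{-A}/8$, while (G1) gives $|x_n-1/2|\ge N^{-A}/8$ for $n<N$. The device therefore emits the exact first $N$ symbols.

It follows that, for fixed $A$, a working precision of order $p^2/\log p$ bits suffices for the polynomial-time attack. A precision of $300A^2dp$ bits, which for fixed $d$ is a constant multiple of the key length, already reduces the cost to $2^{4p/(d+3)}p^{O(A)}$.

The theorem gives nothing when the orbit is rounded to about the length of the key. In particular it does not cover full-length keys in double precision, the arithmetic used for the simulations in \cite{arroyo}. Our bounds are asymptotic, their constants have not been optimized, and we report no experiments.

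\section{Conclusions}\label{sec:concl}

For generic keys, one chosen ciphertext of polynomial length reduces the key space of the cipher of \cite{wang} to a list of polynomial size, in polynomial time. Almost every chaotic key is generic, and on such keys estimation followed by exhaustive search has exponential cost. The attack uses only the symbolic sequence, so it applies equally to any other cipher that reveals the initial symbols of an accurately computed logistic orbit. Longer keys do not repair such a design.

Two questions remain open: the proportion of generic keys in the grid with zero offset, and the existence of a polynomial-time attack when the working precision equals the key length.

\end{document}
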